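\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vanishing viscosity on planar fractals]{Vanishing viscosity and anomalous dissipation for potential flows on planar fractals}
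\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a fractal the continuity equation for a divergence free vector field typically has infinitely many solution semigroups. We prove that for potential flows on planar resistance spaces, including all planar generalized Sierpi\'nski carpets, vanishing viscosity selects one of them. The viscous solutions converge strongly, without passage to subsequences, and the limit semigroup preserves positivity and mass. The proof constructs streamline coordinates and shows that, in a rearrangement order, the resolvents are monotone in the viscosity. We then establish a phase transition in a two-parameter family of carpets. If the walls of the carpet are thick, the limit is a deterministic measure preserving flow. If they are thin, it dissipates energy anomalously. The transition takes place at spectral dimension $3/2$, up to an error of order $1/\log\ell$, where $\ell$ is the length scaling factor of the carpet.
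\tableofcontents
\end{abstract}

\keywords{Continuity equation, Vanishing viscosity, Anomalous dissipation, Sierpi\'nski carpets, Resistance forms}
\subjclass[2020]{28A80, 31C25, 35B25, 35F10, 35R02, 47D07}

\maketitle

\section{Introduction}

This article addresses the question which solution of the continuity equation on a fractal is the physical one. Let $b$ be a stationary divergence free vector field on a space $X$. The standard way to single out a solution of
\begin{equation}\label{E:ce}
\begin{cases}
\partial_\tau u+\diverg(ub)=0 &\text{in } (0,+\infty)\times X,\\
u(0)=\mathring{u} &\text{on } X
\end{cases}
\end{equation}
is to add a small diffusive flux and to let $\eps$ tend to zero in
\begin{equation}\label{E:visc}
\begin{cases}
\partial_\tau u^\eps+\diverg(u^\eps b)=\eps\Delta u^\eps &\text{in } (0,+\infty)\times X,\\
u^\eps(0)=\mathring{u} &\text{on } X.
\end{cases}
\end{equation}
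One wants to know whether $u^\eps$ converges and, if so, whether the limit is carried by a flow of $b$. The latter fails if the energy $2\eps\int_0^\tau\|\nabla u^\eps\|^2$ lost to viscosity does not tend to zero. This is called anomalous dissipation.

In Euclidean space both questions have a positive answer for Sobolev fields, by the theory of DiPerna and Lions, \cite{DPL89,BCC22}. For rougher fields there are examples with anomalous dissipation and with several limit points, \cite{CCS23,AV25}, and anomalous dissipation can occur for autonomous fields in two dimensions, \cite{JS24}. Convergence in situations where (\ref{E:ce}) has several solutions is known for special classes, for instance for fields that are singular only at the initial time, \cite{MPS24}. For the role of stream functions in the planar theory see \cite{ABC14,BBDM26}. On finite metric graphs the limit exists and mixes the incoming mass completely at each vertex, \cite{EP21}; see also \cite{GN21}.

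On fractals, weak solutions of (\ref{E:ce}) exist by the work of Ambrosio and Trevisan, \cite{AT14}, but their uniqueness theory does not apply. Hinz and Schefer, \cite{HS24}, obtained the first well-posedness result. On compact resistance spaces of martingale dimension one they described all contraction semigroups solving (\ref{E:ce}) for a minimal energy-dominant field $b$, with the energy measure $\nu_b$ of $b$ as the volume measure. These semigroups are parametrized by the contractions $\Theta$ of a Hilbert space built from the loops of $X$, which for a Sierpi\'nski carpet has infinite dimension. The description does not say which $\Theta$ should be used. The question which choices give positive semigroups is raised in \cite[Section 12]{HS24}, and convergence of approximations is shown in \cite[Section 11]{HS24} for initial conditions that are functions of a potential of $b$. On a carpet one cannot imitate the graph case, because there are no junction points at which a mixing rule could be imposed.

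We consider potential flows on planar spaces. By this we mean harmonic fields $b=\partial\theta$ with a single circulation, such as the flow around a hole of a carpet or the periodic flow from its left to its right side. As in \cite{HS24}, the volume measure is $\nu_b$. Our first main result, Theorem \ref{T:selection}, states that for every $\mathring{u}\in L^2(X,\nu_b)$ the solutions of (\ref{E:visc}) converge strongly as $\eps\to0$. The limit is a positivity and mass preserving semigroup which solves (\ref{E:ce}). In the setting of \cite{HS24} this determines a canonical $\Theta$. The theorem holds on every compact planar space with a strongly local resistance form, provided that $\nu_b$ has full support, and we show that this condition is automatic on carpets. No self-similarity, finite ramification or heat kernel estimates are needed.

The proof does not compute the limit. Instead it shows that more viscosity always causes more mixing. In Theorem \ref{T:coordinates} we decompose $\nu_b$ into closed streamlines which may touch but never cross. They order each level set of $\theta$. Proposition \ref{P:cone} shows that the viscous equation preserves monotonicity in this order. Combining this with a rearrangement inequality and a factorization of the viscous operator, we find in Proposition \ref{P:monotone} that slightly modified resolvents are monotone in $\eps$.

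Our second main result, Theorem \ref{T:transition}, shows that the nature of the limit depends on the geometry of the carpet. We consider a family of generalized Sierpi\'nski carpets with length scaling factor $\ell$ whose central hole is surrounded by walls of thickness about $m$. There is a universal constant $C$ with the following properties. If $m\geq C\sqrt{\ell}$, the limit is the composition with a measure preserving flow along the streamlines, and no energy is lost. If $m\leq\sqrt{\ell}/C$, there is anomalous dissipation for all initial conditions outside a proper closed subspace. In terms of the spectral dimension $d_s$, the first case occurs for $d_s\geq\frac32+C'/\log\ell$ and the second for $d_s\leq\frac32-C'/\log\ell$, see Corollary \ref{C:spectral}. All these carpets are homeomorphic. In contrast to the Euclidean examples, the velocity field is not designed to mix: it is the harmonic field determined by the space.

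Two limitations should be stated. We do not treat general divergence free fields. Moreover, for the standard Sierpi\'nski carpet we prove that the limit exists, but we do not decide whether it dissipates.

Several ideas are borrowed. Streamline coordinates are a continuous version of the square tilings of planar networks, \cite{BSST40,BS96}. The link between planarity and monotone kernels goes back to \cite{KM59}, and order arguments for quantile couplings were used by Boubel and Juillet, \cite{BJ22}, to construct Markov processes on the line. Lemma \ref{L:rearrange} is a relative of the comparison results for Steiner symmetrization, \cite{ADLT96}. The cubic quantity in Section \ref{S:thick} plays the role of the commutator in \cite{CET94}. The appendix uses hole filling, \cite{W71}, translation by periods, \cite{MS92}, and Saint-Venant's principle, \cite{T65}.

Section \ref{S:setting} fixes the setting and Section \ref{S:streamlines} provides the streamline coordinates. Monotone functions are studied in Section \ref{S:monotone}, and the limit is constructed in Section \ref{S:limit}. The phase transition is stated in Section \ref{S:carpets} and proved in Sections \ref{S:thick} and \ref{S:thin}. Appendix \ref{S:estimates} contains elliptic estimates whose constants do not depend on the carpet.

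\section{Resistance forms and potential flows}\label{S:setting}

We write $\T=\R/\Z$. Let $X$ be a compact subset of the cylinder $\T\times\R$ and let $x_1:X\to\T$ be the first coordinate. Only the topology of this embedding will matter. The components of the complement of $X$ are called \emph{holes}.

\begin{assumption}\label{A:form}
The pair $(\cE,\cC)$ is a strongly local resistance form on $X$, \cite{Ki12}, and the resistance metric $R(x,x')=\sup\{|f(x)-f(x')|^2: f\in\cC,\ \cE(f)\leq1\}$ induces the topology of $X$.
\end{assumption}

This is the situation of \cite[Examples 2.2 (ii)]{HS24}. The space $\cC$ is a dense subalgebra of $C(X)$, it is separable in the norm $\cE^{1/2}+\|\cdot\|_{\sup}$, and precisely the constants have zero energy. A function which near each point agrees with an element of $\cC$ belongs to $\cC$. The mutual energy measures $\nu_{f,g}$ have total mass $\cE(f,g)$. They are local and satisfy the product and chain rules, \cite[Section 3.2]{FOT94}. We write $\nu_f=\nu_{f,f}$.

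We call a continuous map $\theta:X\to\T$ a \emph{harmonic angle} if it lifts locally to elements of $\cC$, the map $\theta-x_1$ lifts to a continuous real function on $X$, and
\[\nu_{f,\theta}(X)=0,\quad f\in\cC.\]
Energy measures involving $\theta$ are defined through local lifts. In the language of \cite{HS24}, the last condition says that the locally exact field $b=\partial\theta$ is divergence free, and $\nu_b=\nu_\theta$. A harmonic angle exists and is unique up to a constant. To find it, approximate $e^{2\pi ix_1}$ uniformly by an element of $\cC+i\cC$, let $2\pi\theta_0$ be its argument, and minimize the energy of $\theta_0+f$ over $f\in\cC$.

\begin{assumption}\label{A:angle}
The map $\theta$ is a harmonic angle and the measure $\nu:=\nu_\theta$ has full support.
\end{assumption}

Multiplying $\cE$ by a constant does not change any equation below, so we normalize $\nu(X)=1$.

\begin{examples}\label{Ex:basic}\mbox{}
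\begin{enumerate}
\item[(i)] Let $K\subset[0,1]^2$ be a generalized Sierpi\'nski carpet with its canonical Dirichlet form, \cite{BB99,BBKT10}; see \cite[Section 2]{Ka23} for a summary. Planar carpets have spectral dimension less than two and satisfy Assumption \ref{A:form}. Choose two points in different components of the complement of $K$ in the sphere, and identify the twice punctured sphere with $\T\times\R$. Since $K$ separates the punctures, $x_1$ is not null-homotopic on $X=K$, and $\theta$ is not constant. The set $K$ is homeomorphic to the standard carpet, \cite{Wh58}, so no finite set disconnects it. Assumption \ref{A:angle} therefore holds by Theorem \ref{T:coordinates} (i).
\item[(ii)] Let $\xi\in\cC$ minimize the energy among the functions equal to $0$ on the left and $1$ on the right side of $K$. Identifying these sides gives a set $K_{\mathrm{per}}\subset\T\times[0,1]$, and the elements of $\cC$ with matching values on the two sides define a form as in Assumption \ref{A:form}. The map $\theta=\xi \bmod 1$ is a harmonic angle. Indeed, split a periodic $f$ into its even and odd parts under $x_1\mapsto1-x_1$. The odd part vanishes on both sides and is orthogonal to $\xi$ by minimality. The even part is orthogonal to $\xi$ because $\xi-\frac12$ is odd. Assumption \ref{A:angle} holds as in (i).
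\item[(iii)] On the Sierpi\'nski gasket, punctured in the central and the unbounded hole, $b$ is a multiple of the form $d\zeta_\emptyset$ of \cite[Section 7]{HS24}. It is energy-dominant, so $\nu$ has full support.
\end{enumerate}
\end{examples}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm in $L^2(X,\nu)$. The derivative along $b$ is
\[Df:=\frac{d\nu_{f,\theta}}{d\nu},\quad f\in\cC.\]
It is a derivation with $\|Df\|^2\leq\cE(f)$ and $\int Df\,d\nu=0$, and hence skew-symmetric. For smooth $g:\T\to\R$ we have $D(g\circ\theta)=g'\circ\theta$, so the image of $\nu$ under $\theta$ is the Lebesgue measure.

Suppose that Assumptions \ref{A:form} and \ref{A:angle} hold. Then $(\cE,\cC)$ is a Dirichlet form on $L^2(X,\nu)$, and we denote its generator by $\Delta$. Skew-symmetry and the chain rule give $\Delta(g\circ\theta)=g''\circ\theta$. For $\lambda,\eps>0$, $a\in\R$ and $f\in L^2(X,\nu)$ the Lax-Milgram theorem yields a unique $u\in\cC$ with
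\[\lambda\langle u,\varphi\rangle+a\langle Du,\varphi\rangle+\eps\cE(u,\varphi)=\langle f,\varphi\rangle,\quad\varphi\in\cC.\]
It belongs to $\mathcal{D}(\Delta)$, and we write $u=(\lambda+aD-\eps\Delta)^{-1}f$. The adjoint of this resolvent is obtained by changing the sign of $a$. Testing with $u\wedge0$ shows that it preserves positivity. Consequently $\eps\Delta-D$ generates a strongly continuous contraction semigroup $(T^\eps_\tau)_{\tau\geq0}$, which solves (\ref{E:visc}). It is \emph{doubly stochastic}, that is, it preserves positivity, constants and integrals with respect to $\nu$. It satisfies the energy identity
\begin{equation}\label{E:energy}
\|u\|^2-\|T^\eps_\tau u\|^2=2\eps\int_0^\tau\cE(T^\eps_su)\,ds,\quad u\in L^2(X,\nu).
\end{equation}

\section{Streamline coordinates}\label{S:streamlines}

The following theorem is the only place where the proof of convergence uses planarity.

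\begin{theorem}\label{T:coordinates}
Suppose that Assumption \ref{A:form} holds and that $\theta$ is a harmonic angle with $\nu(X)=1$.
\begin{enumerate}
\item[(i)] If no set of at most two points disconnects $X$, then $\nu$ has full support.
\item[(ii)] Suppose that $\nu$ has full support. Then every point lies on a continuous curve $\omega:\R\to X$ with $\theta(\omega(t))=t\bmod1$. There are a closed partial order on $X$, in which two points are comparable if and only if $\theta$ agrees at them, a Borel set $Y\subset(0,1)$ of full measure, and a Borel map $\pi:\T\times Y\to X$ such that:
\begin{enumerate}
\item[(a)] Each $\pi(\cdot,y)$ is continuous, $\theta(\pi(t,y))=t$, and $\pi$ maps the Lebesgue measure to $\nu$.
\item[(b)] Each $\pi(t,\cdot)$ is nondecreasing. If $y<y'$, no point of the Jordan curve $\pi(\cdot,y')$ lies below $\pi(\cdot,y)$ in the cylinder, and no point of $\pi(\cdot,y)$ lies above $\pi(\cdot,y')$.
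\item[(c)] Given $f\in\cC$, for a.e.\ $y$ the function $f(\pi(\cdot,y))$ is absolutely continuous with derivative $(Df)(\pi(\cdot,y))$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We work on the preimage $\widetilde X\subset\R^2$ of $X$ and view functions on $X$ as periodic functions on $\widetilde X$. Let $\widetilde\nu$ be the lift of $\nu$. Let $h:\widetilde X\to\R$ be a continuous lift of $\theta$ such that $h-x_1$ is periodic.

A \emph{streamline} is a continuous curve $\gamma:\R\to\widetilde X$ with $h(\gamma(t))=t$. The streamlines form a Polish space under locally uniform convergence. They are injective, and $\gamma(t)-(t,0)$ is bounded uniformly in $t$ and $\gamma$. By the Jordan curve theorem the complement of $\gamma$ in the plane has two components, the points \emph{above} and the points \emph{below} $\gamma$. The total increment $w(\gamma,z)$ of $s\mapsto\arg(\gamma(s)-z)$ is a positive half turn for $z$ above $\gamma$ and a negative half turn for $z$ below $\gamma$. In particular, being above and being below are open conditions on the pair $(\gamma,z)$.

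\begin{lemma}\label{L:order}
Let $x\neq x'$ be points on streamlines with $h(x)=h(x')=t$. Write $x<x'$ if $x'$ is above a streamline through $x$. This does not depend on the choice of the streamline, and it holds if and only if $x$ is below a streamline through $x'$. For each $t$ it defines a strict total order. The pointwise minimum and maximum of two streamlines are streamlines.
\end{lemma}

\begin{proof}
Let $\gamma(t)=x$ and $\gamma'(t)=x'$. The map $(s,s')\mapsto\gamma(s)-\gamma'(s')$ has no zero on the union of the quadrants $\{s\leq t\leq s'\}$ and $\{s'\leq t\leq s\}$, so it has a continuous argument there. Since the map equals $(s-s',0)+O(1)$, this argument has limits $a_1$ and $a_2$ at infinity in the first and the second quadrant. Following the lines $s'=t$ and $s=t$ gives
\[w(\gamma,x')=a_2-a_1=-w(\gamma',x).\]
This proves the first two claims, and it shows that exactly one of $x<x'$ and $x'<x$ holds.

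On a time interval on which two streamlines do not meet, their order is constant. Hence their pointwise minimum and maximum are continuous. Now let $x<x'<x''$. By what we just saw, there are streamlines $\gamma$ through $x$ and $\gamma'$ through $x'$ such that no point of $\gamma$ is above $\gamma'$. The region above $\gamma'$ is then connected and disjoint from $\gamma$, so it lies above $\gamma$. Thus $x<x''$.
\end{proof}

We order streamlines pointwise. Then $\gamma\leq\gamma'$ means that no point of $\gamma'$ is below $\gamma$, which is a closed condition. In this case the region below $\gamma$ is contained in the region below $\gamma'$, and the opposite inclusion holds for the regions above.

\begin{lemma}\label{L:chain}
There are a Borel set $Y\subset(0,1)$ of full measure and a nondecreasing Borel family $(\gamma_y)_{y\in Y}$ of streamlines such that $(t,y)\mapsto\gamma_y(t)$ maps the Lebesgue measure to $\widetilde\nu$. Given $f\in\cC$, for a.e.\ $y$ the function $f\circ\gamma_y$ is locally absolutely continuous with derivative $(Df)\circ\gamma_y$.
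\end{lemma}

\begin{proof}
Let $(f_k)_k$ be a dense sequence in $\cC$ containing $\cos2\pi\theta$ and $\sin2\pi\theta$, and fix Borel versions of the $Df_k$. We call a curve $\gamma$ \emph{integral} if each $f_k\circ\gamma$ is locally absolutely continuous with derivative $(Df_k)\circ\gamma$.

The superposition principle \cite[Theorem 7.1]{AT14} states that a weakly continuous curve of probability measures on $\R^\infty$ which solves the continuity equation, tested with smooth cylindrical functions, for a vector field with integrable components is the family of marginals of a measure on integral curves of that field. We embed $X$ in $\R^\infty$ by $(f_k)_k$. By the chain rule and $\int Df\,d\nu=0$, the image of $\nu$ is a stationary solution for the field $(Df_k)_k$. Concatenating over unit time intervals, we obtain a random integral curve $\omega:\R\to X$ such that each $\omega(s)$ has law $\nu$. It satisfies $\theta(\omega(s))=s+t_0$ with a random $t_0\in[0,1)$. Let $\gamma$ be the streamline over $\omega(\cdot-t_0)$. For each $s$ the number $t_0$ is a function of $\omega(s)$, and a change of variables gives
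\begin{equation}\label{E:occupation}
\mathbb{E}\int_\R G(\gamma(t))\,dt=\int G\,d\widetilde\nu
\end{equation}
for all Borel functions $G\geq0$ on $\widetilde X$.

Take independent copies $\gamma^1,\gamma^2,\dots$ of $\gamma$. Fix a realization for which the law of large numbers holds for the countably many functionals of the form $\int G(\gamma(t))dt$ used below. Sort $\gamma^1(t),\dots,\gamma^n(t)$ for each $t$. By Lemma \ref{L:order} this gives $n$ ordered streamlines. They are integral, because a minimum or maximum of two streamlines switches between them only where they meet. Let $P_n$ be the uniform distribution on these $n$ streamlines. Sorting does not change the averages of the functionals in question.

For suitable $c_{k,j}>0$ the functional $\sum_{k,j}c_{k,j}\int_{-j}^j(Df_k)^2(\gamma)\,dt$ has finite mean, and its sublevel sets among the integral streamlines are relatively compact. Hence $(P_n)_n$ is tight. Let $P$ be a limit point. Its support is totally ordered since the order is closed. Using $G$ from a countable dense subset of $C_c(\widetilde X)$, we see that $P$ satisfies (\ref{E:occupation}). For $g$ from a countable dense subset of $C(X)$, weak convergence gives
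\[\int\sup_{|t|\leq j}\Big|f_k(\gamma(t))-f_k(\gamma(0))-\int_0^tg(\gamma(s))\,ds\Big|\,P(d\gamma)\leq2j\,\|Df_k-g\|_{L^1(X,\nu)}.\]
Letting $g$ approach $Df_k$ and using (\ref{E:occupation}) for $P$, we find that $P$-a.e.\ streamline is integral. Density gives the asserted identity for each $f\in\cC$.

Finally, let $(z_j)_j$ be dense in the plane. The Borel function $\iota(\gamma)=\sum_j2^{-j}\mathbf{1}_{\{z_j\text{ below }\gamma\}}$ is strictly increasing on $\supp P$. We let $\gamma_y$ be the element of $\supp P$ for which $\iota(\gamma_y)$ is the $y$-quantile of $\iota$.
\end{proof}

We still have to rule out that the $\gamma_y$ cover a fixed distance in arbitrarily short time. For $t\in\R$ and $y\in[0,1]$ let $Z(t,y)$ be the set of points in $\{h=t\}$ which are below no $\gamma_{y'}$ with $y'<y$ and above no $\gamma_{y'}$ with $y'>y$. These compact sets cover $\widetilde X$.

\begin{lemma}\label{L:fibres}
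The boundary of $Z(t,y)$ in $\widetilde X$ is contained in $\supp\widetilde\nu$ and has at most two points.
\end{lemma}

\begin{proof}
We consider small $\eta>0$ with $y\pm\eta\in Y$. If $y\in\{0,1\}$, all conditions on the missing curve are to be omitted. Let $x$ be a boundary point and let $B$ be a compact neighborhood of $x$ which projects injectively to $X$. We claim that for all sufficiently small $\eta$
\begin{equation}\label{E:meets}
\gamma_{y-\eta}\text{ or }\gamma_{y+\eta}\text{ meets }B\text{ at some time in }[t-\eta,t+\eta].
\end{equation}
Choose a cutoff function $0\leq\chi\leq1$ of finite energy, supported in the interior of $B$ and equal to one near $x$. Choose $x'\notin Z(t,y)$ with $\chi(x')=1$ and $R(x,x')(2\cE(\chi)+8)<1$. Let $\varphi$ be equal to $(1-|h-t|/\eta)\vee0$ at the points above $\gamma_{y-\eta}$ and below $\gamma_{y+\eta}$, and zero elsewhere. Then $\widetilde\nu(\varphi>0)\leq4\eta^2$ by Lemma \ref{L:chain}, and $\varphi(x')=0$ for small $\eta$. If (\ref{E:meets}) fails, then $\varphi(x)=1$, and near each point of $B$ the function $\varphi$ agrees with $0$ or with $(1-|h-t|/\eta)\vee0$. Hence $\chi\varphi$ defines an element of $\cC$, and
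\[\cE(\chi\varphi)\leq2\cE(\chi)+2\eta^{-2}\,\widetilde\nu(\varphi>0)\leq2\cE(\chi)+8.\]
This contradicts the choice of $x'$. So (\ref{E:meets}) holds, and since $B$ was arbitrary, $x\in\supp\widetilde\nu$.

Suppose that there are three boundary points. Choose neighborhoods $B_1,B_2,B_3$ as above with disjoint projections to $X$, and $g_i\in\cC$ equal to $1$ on $B_i$ and $0$ on the other two. By (\ref{E:meets}) one of the two curves meets two of these sets within a time interval of length $2\eta$. Thus
\[\sum_{i=1}^3\sum_\pm\int_{t-1}^{t+1}(Dg_i)^2(\gamma_{y\pm\eta}(s))\,ds\geq\frac1{2\eta}\]
for a.e.\ small $\eta$. The left-hand side is integrable in $\eta$ by Lemma \ref{L:chain}, and the right-hand side is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coordinates}]
By Lemma \ref{L:fibres} a point outside $\supp\widetilde\nu$ is an interior point of some $Z(t,y)$. The projection of this set is a proper closed subset of $X$ with nonempty interior and at most two boundary points. These points disconnect $X$, which proves (i).

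Let $\nu$ have full support. Since $\widetilde\nu(h=t)=0$, each $Z(t,y)$ has empty interior and therefore at most two points. It follows that $(\gamma_y)_y$ is equicontinuous on compact intervals. Otherwise there would be $y_n\to y$ and intervals $I_n$ shrinking to a point $t$ such that the sets $\gamma_{y_n}(I_n)$ converge to a nondegenerate continuum, and this continuum would lie in $Z(t,y)$. The closure $\Gamma$ of the family is thus compact. The union of its members is closed and has full measure, so it equals $\widetilde X$.

Lemma \ref{L:order} now orders each level set of $h$ totally. The order is invariant under integer translations and descends to $X$. To see that it is closed, let $x_n\leq x_n'$ converge to $x$ and $x'$. Along a subsequence, members of $\Gamma$ through $x_n$ converge to a streamline through $x$, and $x'$ is not below it. Hence $x\leq x'$.

For a.e.\ $t$ the nondecreasing maps $y\mapsto\gamma_y(t+1)$ and $y\mapsto\gamma_y(t)+(1,0)$ have the same law, because $\widetilde\nu$ is periodic. A compact metric space with a closed total order admits an increasing embedding into $\R$, so the two maps agree a.e. After removing a null set from $Y$, each $\gamma_y$ therefore projects to a closed curve $\pi(\cdot,y)$. Properties (a), (b) and (c) follow from Lemmas \ref{L:order} and \ref{L:chain}.
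\end{proof}

\section{Monotonicity along level sets}\label{S:monotone}

In this and the next section Assumptions \ref{A:form} and \ref{A:angle} are supposed to hold. Let $\Sigma=\T\times(0,1)$, endowed with the Lebesgue measure. Through $u\mapsto u\circ\pi$ we regard $L^2(X,\nu)$ as a closed subspace of $L^2(\Sigma)$, and we denote the orthogonal projection onto it by $\Pi$. With this convention $Du=\partial_tu$ for $u\in\cC$. The subspace may be proper, as it is for metric graphs.

Let $\cK\subset L^2(\Sigma)$ be the closed convex cone of functions which are nondecreasing in $y$ for a.e.\ $t$. Its span is dense in $L^2(\Sigma)$. Let $\cK_0\subset\cK$ be the set of continuous functions on $X$ which are nondecreasing in the order of Theorem \ref{T:coordinates}.

\begin{lemma}\label{L:nachbin}
The set $\Pi\cK$ is contained in the closure of $\cK_0$.
\end{lemma}

\begin{proof}
It suffices to consider a bounded Borel function $\varphi$ which is nondecreasing in $y$ for all $t$. The level sets of $\pi(t,\cdot)$ are intervals in $Y$, and $\Pi\varphi(t,\cdot)$ is obtained by averaging $\varphi(t,\cdot)$ over the nondegenerate ones. Hence $\Pi\varphi$ is nondecreasing on a subset of $X$ of full measure. By Lusin's theorem it is also continuous on compact subsets of almost full measure. Nachbin's extension theorem, \cite[Chapter I, \S3]{N65}, states that in a compact Hausdorff space with a closed partial order every continuous nondecreasing function on a closed subset has a continuous nondecreasing extension. Truncating such extensions gives the desired approximations.
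\end{proof}

\begin{proposition}\label{P:cone}
For all $\lambda,\eps>0$ and $a\in\R$ the operator $(\lambda+aD-\eps\Delta)^{-1}\Pi$ maps $\cK$ into $\cK$.
\end{proposition}

We use the following maximum principle. Let $W\neq X$ be open and let $v\in\cC$ satisfy $a\langle Dv,\varphi\rangle+\eps\cE(v,\varphi)\leq0$ for all nonnegative $\varphi\in\cC$ vanishing outside $W$. If $v\leq0$ on $\partial W$, then $v\leq0$ in $W$. Indeed, for $\delta>0$ and $\varphi=\mathbf{1}_W((v-\delta)\vee0)$ we have $\langle Dv,\varphi\rangle=\langle D\varphi,\varphi\rangle=0$. Hence $\cE(\varphi)\leq0$ and $\varphi=0$.

\begin{proof}
By Lemma \ref{L:nachbin} it suffices to show that $u=(\lambda+aD-\eps\Delta)^{-1}f$ is in $\cK_0$ if $f$ is. Suppose not. Since the order is closed, $u(x)-u(x')$ attains a positive maximum $d$ over the pairs $x\leq x'$. Let $z_1<z_2$ be a maximizing pair and $I=\{\theta=t_0\}$ the level set containing it. Write $M=u(z_1)$. Replace $z_1$ by the largest point $x\leq z_2$ with $u(x)=M$, and then $z_2$ by the smallest point $x\geq z_1$ with $u(x)=M-d$. Consider the compact sets
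\[S_1=\{x\leq z_1:u(x)=M\}\quad\text{and}\quad S_2=\{x\geq z_2:u(x)=M-d\}.\]
Then $u<M$ on $\{x\leq z_2\}\setminus S_1$ and $u>M-d$ on $\{x\geq z_1\}\setminus S_2$.

The function $q=\eps\Delta u-aDu=\lambda u-f$ is continuous, and since $f$ is nondecreasing,
\[\min_{S_1}q\geq\lambda M-f(z_1)>\lambda(M-d)-f(z_2)\geq\max_{S_2}q.\]
Choose $\kappa_1>\kappa_2$ and open sets $N_i\supset S_i$ such that $q>\kappa_1$ on $N_1$ and $q<\kappa_2$ on $N_2$. The closed set $\{(x,x'):x'\leq x\}$ misses $S_1\times S_2$. We may therefore assume that $x<x'$ whenever $x\in\overline{N}_1$, $x'\in\overline{N}_2$ and $\theta(x)=\theta(x')$. In particular $u<M$ on $\partial N_1\cap I$ and $u>M-d$ on $\partial N_2\cap I$. By compactness there is $c>0$ such that for all small $\delta$
\begin{equation}\label{E:lateral}
u\leq M-c\ \text{ on }\partial N_1\cap\{|\theta-t_0|\leq\delta\},\qquad u\geq M-d+c\ \text{ on }\partial N_2\cap\{|\theta-t_0|\leq\delta\}.
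\end{equation}

Let $M_\pm$ be the maximum of $u$ on $\overline{N}_1\cap\{\theta=t_0\pm\delta\}$. Since a streamline passes through $z_1$ and $u\leq M$ on $\overline{N}_1\cap I$, these sets are nonempty for small $\delta$, and $M_\pm\to M$ as $\delta\to0$. By the definition of $d$ we have $u\geq M_\pm-d$ on $\overline{N}_2\cap\{\theta=t_0\pm\delta\}$. For $i=1,2$ let $w_i$ solve
\[\eps w_i''-aw_i'=\kappa_i\ \text{ on }[t_0-\delta,t_0+\delta],\qquad w_i(t_0\pm\delta)=M_\pm,\]
and extend it smoothly to $\T$. Then $w_1(t_0)<w_2(t_0)$, and for small $\delta$ we have $|w_i-M|<c$ on this interval. Let $W_i=N_i\cap\{|\theta-t_0|<\delta\}$. In view of (\ref{E:lateral}) the maximum principle applies to $u-w_1\circ\theta$ on $W_1$ and to $w_2\circ\theta-d-u$ on $W_2$. It gives
\[d=u(z_1)-u(z_2)\leq w_1(t_0)-w_2(t_0)+d<d,\]
a contradiction.
\end{proof}

The next lemma compares diffusion on $X$ with diffusion along the separate streamlines. We call $\varphi\in L^2(\Sigma)$ \emph{smooth in $t$} if $t\mapsto\varphi(t,\cdot)$ is a smooth map into $L^2(0,1)$.

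\begin{lemma}\label{L:rearrange}
For $u,\varphi\in\cK$ we have $\langle\Pi u,\varphi\rangle\leq\langle u,\varphi\rangle$. If in addition $u\in\mathcal{D}(\Delta)$ and $\varphi$ is smooth in $t$, then $\langle\Delta u,\varphi\rangle\leq\langle u,\partial_t^2\varphi\rangle$.
\end{lemma}

\begin{proof}
For $s>0$ the operator $e^{s\Delta}\Pi$ on $L^2(\Sigma)$ is symmetric and doubly stochastic. Hence there is an exchangeable pair of uniformly distributed points $(t,y)$ and $(t',y')$ of $\Sigma$ such that $\langle e^{s\Delta}\Pi u,\varphi\rangle=\mathbb{E}[u(t',y')\varphi(t,y)]$ for all $u,\varphi\in L^2(\Sigma)$. On functions of $t$ alone the operator acts as $e^{s\partial_t^2}$. The conditional law of $t'$ given $(t,y)$ therefore does not depend on $y$. It follows that $y$ is uniformly distributed given $(t,t')$, and by exchangeability so is $y'$. The Hardy-Littlewood rearrangement inequality, applied conditionally on $(t,t')$, gives
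\[\langle e^{s\Delta}\Pi u,\varphi\rangle\leq\mathbb{E}\int_0^1u(t',z)\varphi(t,z)\,dz=\langle u,e^{s\partial_t^2}\varphi\rangle,\quad u,\varphi\in\cK.\]
Letting $s\to0$ proves the first claim. For $u\in\mathcal{D}(\Delta)$ both sides agree at $s=0$, and differentiation there proves the second.
\end{proof}

\section{The vanishing viscosity limit}\label{S:limit}

We can now state the selection theorem.

\begin{theorem}\label{T:selection}
Suppose that Assumptions \ref{A:form} and \ref{A:angle} hold. There is a strongly continuous doubly stochastic semigroup $(T_\tau)_{\tau\geq0}$ on $L^2(X,\nu)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\mathring{u}\in L^2(X,\nu)$ we have $\lim_{\eps\to0}\|T^\eps_\tau\mathring{u}-T_\tau\mathring{u}\|=0$, locally uniformly in $\tau\geq0$.
\item[(ii)] The generator of $(T_\tau)_{\tau\geq0}$ extends $(-D,\cC)$, and $T_\tau\mathring{u}$ solves (\ref{E:ce}) in the weak sense,
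\[\langle T_\tau\mathring{u},\varphi\rangle=\langle\mathring{u},\varphi\rangle+\int_0^\tau\langle T_s\mathring{u},D\varphi\rangle\,ds,\quad\varphi\in\cC.\]
\item[(iii)] The dissipated energy converges,
\begin{equation}\label{E:dissipation}
\lim_{\eps\to0}2\eps\int_0^\tau\cE(T^\eps_s\mathring{u})\,ds=\|\mathring{u}\|^2-\|T_\tau\mathring{u}\|^2.
\end{equation}
\end{enumerate}
In particular, this holds for the potential flows of Examples \ref{Ex:basic} on every planar generalized Sierpi\'nski carpet.
\end{theorem}

\begin{remark}
Suppose that, as in \cite{HS24}, the martingale dimension is one and $b$ is minimal energy-dominant. Then $D$ is the operator $\star_b^{-1}\partial$ considered there, and the generator of $(T_\tau)_{\tau\geq0}$ is one of the $m$-dissipative extensions $A^\Theta$ of \cite[Theorem 10.1]{HS24}. Vanishing viscosity thus selects one contraction $\Theta$, and its semigroup is positive. Our proofs use neither of the two hypotheses.
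\end{remark}

On a circle we have $(1-\eps\partial_t)(1+\partial_t)=1+(1-\eps)\partial_t-\eps\partial_t^2$. This factorization suggests the operators
\[M_\eps:=1+(1-\eps)D-\eps\Delta,\quad0\leq\eps<1,\]
with the common domain $\mathcal{D}(\Delta)$.

\begin{proposition}\label{P:monotone}
Let $f(t,y)=g(t)\beta(y)$, where $g$ is smooth and strictly positive and $\beta$ is bounded and nondecreasing. Let $\eps\in(0,1)$ be so small that $g-\eps g'\geq0$, and set
\[f_\eps=f-\eps\partial_tf,\qquad u_\eps=M_\eps^{-1}\Pi f_\eps.\]
Then $u_\eps\in\cK$, and for all $\varphi\in\cK$ and $0<\delta<\eps$ we have
\begin{equation}\label{E:residual}
\langle u_\eps+\partial_tu_\eps-f,\varphi\rangle\leq0
\end{equation}
and
\begin{equation}\label{E:monotone}
\langle u_\eps,\varphi\rangle\leq\langle u_\delta,\varphi\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Since $f_\eps\in\cK$, Proposition \ref{P:cone} gives $u_\eps\in\cK$. Write $r=u_\eps+\partial_tu_\eps-f$ and let $\varphi\in\cK$ be smooth in $t$. Integration by parts in $t$, the equation for $u_\eps$ and Lemma \ref{L:rearrange} give
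\begin{align*}
\langle r,\varphi+\eps\partial_t\varphi\rangle&=\langle u_\eps+(1-\eps)Du_\eps-f_\eps,\varphi\rangle-\eps\langle u_\eps,\partial_t^2\varphi\rangle\\
&=\eps\big(\langle\Delta u_\eps,\varphi\rangle-\langle u_\eps,\partial_t^2\varphi\rangle\big)+\langle\Pi f_\eps-f_\eps,\varphi\rangle\leq0.
\end{align*}
The inverse of $1+\eps\partial_t$ is the convolution in $t$ with a positive kernel, so it preserves $\cK$ and smoothness in $t$. Hence (\ref{E:residual}) holds for all $\varphi\in\cK$ that are smooth in $t$, and by mollification for all $\varphi\in\cK$.

The expression $M_\delta u_\eps-\Pi f_\delta$ is affine in $\delta$. It vanishes for $\delta=\eps$ and equals $\Pi r$ for $\delta=0$. Therefore $M_\delta(u_\eps-u_\delta)=(1-\delta/\eps)\Pi r$, and
\[\langle u_\eps-u_\delta,\varphi\rangle=(1-\delta/\eps)\big\langle r,(1-(1-\delta)D-\delta\Delta)^{-1}\Pi\varphi\big\rangle.\]
This is nonpositive by Proposition \ref{P:cone} and (\ref{E:residual}).
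\end{proof}

\begin{proof}[Proof of Theorem \ref{T:selection}]
Let $f$ and $u_\eps$ be as in Proposition \ref{P:monotone}. The $u_\eps$ are uniformly bounded, because $M_\eps^{-1}$ is doubly stochastic. The continuous functions $V_\eps(t,y)=\int_y^1u_\eps(t,z)\,dz$ are concave in $y$. Testing (\ref{E:monotone}) with $k(t)\mathbf{1}_{(y,1)}$ for $k\geq0$ shows that they increase as $\eps$ decreases. Hence they converge pointwise. Derivatives of convergent concave functions converge almost everywhere, so $u_\eps$ converges a.e.\ and in $L^2(X,\nu)$.

Let $G_\eps(\lambda)=(\lambda+D-\eps\Delta)^{-1}$. With $\eps'=\eps/(1-\eps)$ we have $M_\eps^{-1}=(1+\eps')G_{\eps'}(1+\eps')$, which by the resolvent identity differs from $G_{\eps'}(1)$ by $O(\eps)$ in norm. Thus $G_\eps(1)\Pi f$ converges to the same limit as $u_\eps$. The functions $\Pi f$ span a dense subspace of $L^2(X,\nu)$, so the contractions $G_\eps(1)$ converge strongly to an operator $G$.

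For $\varphi\in\cC$ the function $v=G_\eps(1)(\varphi+D\varphi)-\varphi$ satisfies $\|v\|^2+\eps\cE(v)=-\eps\cE(\varphi,v)$, and hence $\|v\|^2\leq\eps\cE(\varphi)/4$. It follows that $G(\varphi+D\varphi)=\varphi$. In particular, $G$ has dense range. By the Trotter-Kato theorem, \cite[Theorem III.4.9]{EN00}, $G=(1-A)^{-1}$ for the generator $A$ of a contraction semigroup $(T_\tau)_{\tau\geq0}$, and (i) holds. The semigroup is doubly stochastic as a strong limit of such, and $A\varphi=-D\varphi$ for $\varphi\in\cC$. By (\ref{E:energy}) the viscous term $\eps\int_0^\tau\cE(T^\eps_s\mathring{u},\varphi)\,ds$ in the weak formulation of (\ref{E:visc}) is $O(\eps^{1/2})$, which completes the proof of (ii). Item (iii) follows from (i) and (\ref{E:energy}).
\end{proof}

Since $T_\tau$ is doubly stochastic, there is a pair $(x,x')$ of random points, each of law $\nu$, such that $T_\tau u(x)=\mathbb{E}[u(x')\,|\,x]$. The dissipated energy is then a variance,
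\begin{equation}\label{E:variance}
\|u\|^2-\|T_\tau u\|^2=\mathbb{E}\big[(u(x')-T_\tau u(x))^2\big].
\end{equation}
Anomalous dissipation therefore occurs exactly if the limit dynamics is random. From $T^\eps_\tau e^{2\pi i\theta}=e^{-4\pi^2\eps\tau}e^{2\pi i(\theta-\tau)}$ and (\ref{E:variance}) we see that $\theta(x')=\theta(x)-\tau$ almost surely. The next result shows that there is only one possible deterministic limit.

\begin{corollary}\label{C:rigid}
If $u\in\cK\cap L^2(X,\nu)$ and $\|T_\tau u\|=\|u\|$, then $T_\tau u(t,y)=u(t-\tau,y)$ a.e. Consequently the limit (\ref{E:dissipation}) vanishes for all $\mathring{u}$ if and only if $T_\tau$ is the translation along the streamlines.
\end{corollary}

\begin{proof}
By Proposition \ref{P:cone} the viscous semigroups preserve $\cK\cap L^2(X,\nu)$, and hence so does $T_\tau$. By (\ref{E:variance}) we have $u(x')=T_\tau u(x)$ almost surely. Thus for a.e.\ $t$ the nondecreasing functions $T_\tau u(t,\cdot)$ and $u(t-\tau,\cdot)$ have the same distribution, and so they agree. The last claim follows because $\Pi\cK\subset\cK$ spans a dense subspace of $L^2(X,\nu)$.
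\end{proof}

\section{A phase transition on Sierpi\'nski carpets}\label{S:carpets}

Fix integers $L\geq3$ and $m\geq1$ and let $\ell=Lm$. Let $O$ be the square $(1,L-1)^2$ or, if $L\geq16$ is divisible by four, the set
\[(2,L-2)^2\cup\big((1,L-1)\times(\tfrac L4,\tfrac{3L}4)\big)\cup\big((\tfrac L4,\tfrac{3L}4)\times(1,L-1)\big),\]
see Figure \ref{F:generators}. Divide $[0,L]^2\setminus O$ into $N$ squares of side $1/m$ and rescale by $1/L$. The homotheties of ratio $1/\ell$ from $[0,1]^2$ onto these squares generate a generalized Sierpi\'nski carpet $K$. We call it \emph{plain} or \emph{stepped}, according to the choice of $O$. The standard carpet is the plain carpet with $L=3$ and $m=1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.2]
\fill[gray!35] (0,0) rectangle (16,16);
\draw[very thin] (0,0) grid (16,16);
\filldraw[fill=white] (1,1) rectangle (15,15);
\begin{scope}[shift={(22,0)}]
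\fill[gray!35] (0,0) rectangle (16,16);
\draw[very thin] (0,0) grid (16,16);
\filldraw[fill=white] (2,2)--(4,2)--(4,1)--(12,1)--(12,2)--(14,2)--(14,4)--(15,4)--(15,12)--(14,12)--(14,14)--(12,14)--(12,15)--(4,15)--(4,14)--(2,14)--(2,12)--(1,12)--(1,4)--(2,4)--cycle;
\end{scope}
\end{tikzpicture}
\caption{The plain and the stepped pattern for $L=16$. Each block is an $m\times m$ array of copies of the carpet.}\label{F:generators}
\end{figure}

We use the following properties of the canonical form, see \cite{BBKT10} and \cite[Section 2]{Ka23}. It is invariant under the symmetries of the square. A continuous function $f$ belongs to $\cC$ if and only if $f\circ F_Q\in\cC$ for all cells $Q=F_Q(K)$ of a given level $n$. There is $\rho>1$ such that in this case
\[\cE(f)=\sum_Q\cE_Q(f),\quad\text{where }\cE_Q(f):=\rho^n\cE(f\circ F_Q).\]
Energy measures decompose in the same way. The spectral dimension is $d_s=2\log N/\log(N\rho)$.

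From now on $X$ is $K$, punctured in any two holes, or $K_{\mathrm{per}}$, and $\theta$ is as in Examples \ref{Ex:basic} (i) or (ii).

\begin{theorem}\label{T:transition}
There is a universal constant $C_0$ such that the following holds.
\begin{enumerate}
\item[(i)] Let $K$ be plain or stepped and $m\geq C_0L$. Then there is a continuous function $\psi:X\to[0,1]$ such that $(\theta,\psi)$ is an isomorphism of measure spaces from $(X,\nu)$ onto $\Sigma$, with inverse $\pi$. For the measure preserving flow $\Phi_\tau=\pi(\theta+\tau,\psi)$ we have
\[T_\tau\mathring{u}=\mathring{u}\circ\Phi_{-\tau},\quad\mathring{u}\in L^2(X,\nu),\ \tau\geq0.\]
In particular, the limit (\ref{E:dissipation}) is always zero.
\item[(ii)] Let $K$ be stepped and $L\geq C_0m$. Then for all $\mathring{u}$ outside a proper closed subspace of $L^2(X,\nu)$ we have
\[\lim_{\eps\to0}2\eps\int_0^1\cE(T^\eps_s\mathring{u})\,ds>0.\]
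\end{enumerate}
\end{theorem}

By Theorem \ref{T:coordinates} the trajectories of the flow in (i) are integral curves of $b$.

\begin{corollary}\label{C:spectral}
There is a universal constant $C_1$ such that for stepped carpets the conclusion of (i) holds if $d_s\geq\frac32+C_1/\log\ell$, and the conclusion of (ii) holds if $d_s\leq\frac32-C_1/\log\ell$.
\end{corollary}

\begin{proof}
We have $2Lm^2\leq N\leq8Lm^2$, and $L/6\leq\rho\leq L/2$ by Proposition \ref{P:estimates} below. Hence $N/\rho^3$ is comparable to $(m/L)^2$. It remains to note that $d_s-\frac32=\log(N/\rho^3)/(2\log(N\rho))$ and $N\rho\geq\ell$.
\end{proof}

We prepare the proof of Theorem \ref{T:transition} with some terminology. Let $\sigma_n=\rho^n\cE(\xi)$ be the conductance between opposite sides of a cell of level $n$. For a union $A$ of cells we write $\cE_A$ for the sum of their energies, and $A^\ast$ for the union of the cells of the same level that meet $A$. Fix $n_0$ so large that $\theta$ oscillates by less than $\frac14$ on each $7\times7$ array of squares of level $n_0$. We only consider levels $n\geq n_0$, and $h$ now denotes a real lift of $\theta$ on the cells in question.

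A cell of level $n$ consists of at most $8L$ \emph{blocks}, each of which is an $m\times m$ array of cells of level $n+1$. Suppose that $L$ is large. On each side of each cell of level $n$ mark the points at distance $\lfloor jL/4\rfloor$ blocks, $j=0,\dots,4$, from its left or lower end. The blocks of $X$ in the $4\times4$ square of blocks centered at a marked point form a \emph{junction}. The remaining blocks form rectangles, the \emph{channels} of level $n+1$. A channel joins two junctions, it is $L/4+O(1)$ blocks long, and each of its long sides borders a hole. We rotate it to be horizontal. It then consists of $k\in\{m,2m,4m\}$ rows of cells. Its \emph{core} is what remains after $\lceil L/16\rceil$ columns of blocks have been removed at each end.

On a rectangle of cells let $\Xi$ be the function equal to $j+\xi\circ F_Q^{-1}$ on each cell $Q$ of the $j$-th column. It is continuous by symmetry. The \emph{flux} and the \emph{slope} of a channel of level $n+1$ are
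\[F=\sum_{Q\text{ in one column}}\cE_Q(h,\Xi)\quad\text{and}\quad a=\frac{F}{k\sigma_{n+1}}.\]
Testing the harmonicity of $h$ with piecewise affine functions of $\Xi$ shows that $F$ does not depend on the column.

The following estimates are proved in Appendix \ref{S:estimates}. It is essential that the constants do not depend on $L$ and $m$.

\begin{proposition}\label{P:estimates}
There are universal constants $C,c,\alpha,L_0>0$ such that the following holds for plain and stepped carpets and every cell $Q$ of level $n\geq n_0$.
\begin{enumerate}
\item[(i)] We have $L/6\leq\rho\leq L/2$. If $L\geq L_0$, then $\osc_Qf\leq C(\ell\,\cE_Q(f)/\sigma_n)^{1/2}$ for all $f$ of finite energy on $Q$.
\item[(ii)] If $L\geq L_0$ and $S$ is a channel of level $n+1$ with core $S_0$ and slope $a$, then
\[\cE_{S_0}(h-a\Xi)\leq Ce^{-cL}\cE_S(h).\]
\item[(iii)] If $L\geq L_0$ and $F_{\max}$ is the largest modulus of the flux of a channel of level $n+1$, then
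\[\cE_Q(h)\leq CL\,\sigma_{n+1}^{-1}F_{\max}^2+CLe^{-cL}\cE_{Q^\ast}(h).\]
\item[(iv)] The cells $Q'\subset Q$ of level $n+1$ satisfy
\[\sum_{Q'}\cE_{Q'}(h)^{3/2}\leq CL^{-3/2}\Big(\frac Lm+m^{-3\alpha}\Big)\cE_{Q^{\ast\ast}}(h)^{3/2}.\]
\end{enumerate}
\end{proposition}

\section{Thick walls and measure preserving flows}\label{S:thick}

The quantity $(\sigma_n\cE_Q(h))^{1/2}$ measures the flux through a cell $Q$. We show that its cubes have a small sum, and that this suffices to conserve the stream function.

\begin{proof}[Proof of Theorem \ref{T:transition} (i)]
Let $s_n=\sum_Q(\sigma_n\cE_Q(h))^{3/2}$, summed over the cells of level $n$. Proposition \ref{P:estimates} (i) and (iv) give $s_{n+1}\leq C(L/m+m^{-3\alpha})s_n$ with a universal $C$. If $C_0$ is large, then
\begin{equation}\label{E:cubic}
s_{n+1}\leq\tfrac12s_n,\quad n\geq n_0.
\end{equation}
In the rest of this proof constants may depend on the carpet and on $\theta$, but not on $n$ or $\eps$.

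Let $\xi'$ be $\xi$ with the coordinates exchanged. For a vertex $v$ of level $n$ let $C_v$ be the union of the cells of level $n$ containing $v$. Using the products of $\xi$ or $1-\xi$ with $\xi'$ or $1-\xi'$ on each cell, we obtain a partition of unity $(\varphi_v)_v$ in $\cC$ such that $\varphi_v$ vanishes on all cells not containing $v$ and $\cE(\varphi_v)\leq C\sigma_n$. Set $\eta_v=(\sigma_n\cE_{C_v^{\ast\ast}}(h))^{1/2}$. By (\ref{E:cubic}) the vertices of level $n$ satisfy
\begin{equation}\label{E:eta}
\sum_v\eta_v^3\leq C2^{-n}.
\end{equation}

Let $J_v$ be the set of all $y\in Y$ such that $\pi(\cdot,y)$ meets $C_v^\ast$. Since $C_v^\ast$ is connected, $J_v$ is an interval in $Y$ by Theorem \ref{T:coordinates} (b). Let $\chi$ be the sum of the $\varphi_{v'}$ with $v'\in C_v^\ast$. It equals one on $C_v^\ast$ and zero outside $C_v^{\ast\ast}$. No closed streamline stays in $C_v^{\ast\ast}$, so
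\[|J_v|\leq\int|D\chi|\,d\nu\leq\sum_Q\cE_Q(\chi)^{1/2}\cE_Q(h)^{1/2}\leq C\eta_v.\]

Choose $y_v\in Y$ such that $\pi(\cdot,y_v)$ meets $C_v$, and let $f_n=\sum_vy_v\varphi_v$. All coefficients of $f_n$ and $f_{n+1}$ that matter on $C_v$ belong to $J_v$. Hence $|f_{n+1}-f_n|\leq C\eta_v$ on $C_v$, and $|f_n(\pi(t,y))-y|\leq C\eta_v$ if $\pi(t,y)\in C_v$. By (\ref{E:eta}) the $f_n$ converge uniformly to a function $\psi$ with $\psi(\pi(t,y))=y$. This proves that $(\theta,\psi)$ is an isomorphism with inverse $\pi$.

The same observation on the coefficients, together with $\nu(C_v)\leq\eta_v^2/\sigma_n$, shows that the functions $d_v=\varphi_v(f_{n+1}-f_n)$ satisfy
\[\cE(d_v)\leq C\sigma_n\eta_v^2\quad\text{and}\quad\|d_v\|^2\leq C\sigma_n^{-1}\eta_v^4.\]
We have $\psi=f_{n_0}+\sum_{n\geq n_0}\sum_vd_v$. Let $\psi_\eps\in\cC$ be the finite sum obtained by keeping only those $d_v$ with $\eta_v>\eps\sigma_n$. On each level the supports have bounded overlap. Therefore
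\begin{equation}\label{E:Kfunctional}
\eps^{1/2}\cE(\psi_\eps)^{1/2}+\eps^{-1/2}\|\psi-\psi_\eps\|\leq\eps^{1/2}\cE(f_{n_0})^{1/2}+C\sum_{n\geq n_0}\Big(\sum_v\eta_v^3\wedge(\eps\sigma_n\eta_v^2)\Big)^{1/2}.
\end{equation}
By (\ref{E:eta}) and dominated convergence the right-hand side tends to zero with $\eps$.

Let $u=G_\eps(1)\psi$. Then $\eps\cE(u)\leq1$, and $\langle Du,\psi\rangle=\int_\Sigma y\,\partial_tu=0$. Testing the equation for $u$ with $\psi_\eps$ gives
\[|\langle u-\psi,\psi_\eps\rangle|=|\langle Du,\psi_\eps-\psi\rangle+\eps\cE(u,\psi_\eps)|,\]
which is bounded by the left-hand side of (\ref{E:Kfunctional}). In the limit we obtain $\langle G\psi,\psi\rangle=\|\psi\|^2$. Since $G$ is a contraction, $G\psi=\psi$, and so $T_\tau\psi=\psi$ for all $\tau$. By (\ref{E:variance}) the pair $(x,x')$ representing $T_\tau$ satisfies $\psi(x')=\psi(x)$. Since also $\theta(x')=\theta(x)-\tau$, we have $x'=\Phi_{-\tau}(x)$ almost surely.
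\end{proof}

\section{Thin walls and anomalous dissipation}\label{S:thin}

Let $K$ be stepped and $L\geq C_0m$, where $C_0$ is sufficiently large. A function of finite energy is almost constant across a very small channel. We show that this microscopic mixing propagates through all scales. The steps in the walls ensure that holes which obstruct mixing in one channel are bypassed in the next.

The four channels along one side of a cell of level $n-1$, together with the three junctions between them, form a \emph{wall} $W$ of level $n$. All four channels lie between the same two holes $H$ and $H'$. Two of them have $k$ rows and two have $2k$ rows, where $k\in\{m,2m\}$.

By Theorem \ref{T:coordinates} (b), for each hole $H$ there is $y_H\in[0,1]$ such that $H$ is above $\pi(\cdot,y)$ for $y<y_H$ and below it for $y>y_H$. We claim that the flux of a channel between $H$ and $H'$ is
\begin{equation}\label{E:flux}
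F=y_H-y_{H'},
\end{equation}
where $H$ is the hole to the left of the direction of increasing $\Xi$, in the orientation of the cylinder. To see this, let $\varphi:X\to\T$ be equal to $\Xi\bmod1$ on one column and zero elsewhere. By Theorem \ref{T:coordinates} (c), $F=\int D\varphi\,d\nu$ is the integral over $y$ of the signed number of passages of $\pi(\cdot,y)$ through this column. This is the intersection number of a Jordan curve with an arc from $H'$ to $H$, and it equals $\mathbf{1}_{\{y<y_H\}}-\mathbf{1}_{\{y<y_{H'}\}}$ for a.e.\ $y$.

Let $J_W$ be the closed interval between $y_H$ and $y_{H'}$, and let $I_W=h(W)$. We call a wall $W$ of level $n>n_0$ \emph{good} if
\[0<\sigma_n\cE_W(h)\leq L^2|J_W|^2.\]

\begin{lemma}\label{L:walls}
Good walls exist. If $S$ is a channel of a good wall $W$ of level $n$, with $k$ rows, core $S_0$ and slope $a$, then:
\begin{enumerate}
\item[(i)] We have $\osc_{S_0}(h-a\Xi)\leq|a|/10$.
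\item[(ii)] In each column of $S_0$, the $k+1$ walls of level $n+1$ parallel to $S$ are good. Their intervals partition $J_W$. If $J_W$ is identified affinely with $[0,k]$, the points of division differ from $\frac12,\frac32,\dots,k-\frac12$ by at most $10^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a cell of level $n_0$ of maximal energy. Then $\cE_{Q^\ast}(h)\leq9\cE_Q(h)$, and for large $L$ Proposition \ref{P:estimates} (iii) gives $\sigma_{n_0+1}\cE_Q(h)\leq CLF_{\max}^2$. The wall of level $n_0+1$ with the largest flux lies in at most two cells of level $n_0$, so it is good by (\ref{E:flux}).

Now let $W$ be good. We have $|J_W|=k|a|\sigma_n$ and $k\leq4L$. For large $L$ Proposition \ref{P:estimates} (ii) therefore gives
\begin{equation}\label{E:almostlinear}
\cE_{S_0}(h-a\Xi)\leq Ce^{-cL}L^2k^2a^2\sigma_n\leq L^{-10}a^2\sigma_n.
\end{equation}
Any two cells of $S_0$ are joined by a chain of at most $\ell$ cells of $S_0$. By Proposition \ref{P:estimates} (i) the oscillation in (i) is at most $C\ell L^{-5}|a|\leq CL^{-3}|a|$.

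Let $Q$ be a cell of $S_0$. Fix a column of its subcells that passes through the narrow parts of its upper and lower walls. It consists of $m$ upper and $m$ lower subcells. Let $\varphi$ be the function on $Q$ which is $0$ to the left of this column, $1$ to its right, and a copy of $\xi$ on each of its subcells. Let $F^\pm(f)$ be the contributions of the upper and the lower subcells to $\cE_Q(f,\varphi)$. The minimality of $\xi$ gives $F^+(\Xi)+F^-(\Xi)=\sigma_n$, so $F^\pm(\Xi)=\sigma_n/2$ by symmetry. By (\ref{E:almostlinear}) and $m\rho\leq L^2$,
\[|F^\pm(h)-a\sigma_n/2|\leq(m\sigma_{n+1})^{1/2}L^{-5}|a|\sigma_n^{1/2}\leq L^{-4}|a|\sigma_n.\]
In a column of $S_0$ the flux of each of the two outer walls is one such term, and the flux of each inner wall is the sum of two. Consecutive walls share a hole, so (\ref{E:flux}) gives the claim on the intervals, with an error of at most $2kL^{-4}\leq10^{-3}$. Each of these walls $W'$ satisfies $|J_{W'}|\geq|a|\sigma_n/3$ and, by (\ref{E:almostlinear}), $\cE_{W'}(h)\leq3a^2\sigma_n$. Thus $\sigma_{n+1}\cE_{W'}(h)\leq27\rho|J_{W'}|^2\leq L^2|J_{W'}|^2$.
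\end{proof}

We call the walls in Lemma \ref{L:walls} (ii) the \emph{children} of $W$. We use the same lift $h$ on $W$ and all its descendants.

Averaging a function of $y$ over an interval replaces its primitive by a chord. We measure partial progress towards the chord as follows. For $J=[y_1,y_2]$ let $p_J(y)=\frac12(y-y_1)(y_2-y)$. If $q$ is a quadratic polynomial, then $q+q''p_J$ is its chord over $J$. Let $U:\R\times[0,1]\to\R$ be nondecreasing in its first variable. We say that a pair $(I,J)$ of compact intervals has \emph{gain} $\kappa\in[0,1]$ for $U$ if for all $s<\min I$, all $t>\max I$ and all convex quadratic polynomials $q$,
\[q\leq U(s,\cdot)\ \text{ on }[0,1]\qquad\text{implies}\qquad q+\kappa q''p_J\leq U(t,\cdot)\ \text{ on }[0,1].\]
Outside $J$ the conclusion is automatic. The property persists if $I$ is enlarged or if $J$ or $\kappa$ is made smaller. The polynomial $q+\kappa q''p_J$ is again convex, with second derivative $(1-\kappa)q''$. Hence if $I$ contains $j$ disjoint intervals, each of which has gain $\kappa$ together with $J$, then $(I,J)$ has gain $1-(1-\kappa)^j$.

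Let $J^-$ denote the interval with the same center as $J$ and $\frac{98}{100}$ of its length.

\begin{proposition}\label{P:gain}
There is a universal constant $c_0\in(0,1)$ with the following property. Let $u\in\cC$ and $\zeta:\R\to\R$ be such that
\[U(t,y)=\zeta(t)+\int_0^yu(t,z)\,dz\]
is nondecreasing in $t$. Then for every good wall $W$ the pair $(I_W,J_W^-)$ has gain $\kappa_0=c_0/m^2$ for $U$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for any function that is nondecreasing in $t$, the conclusion holds for a good wall $W$ if it holds for all its children.

Choose channels of $W$ with $k$ and with $2k$ rows, and identify $J_W$ with $[0,k]$. Cut $[0,k]$ once at the points of $\frac12+\Z$ and once at the points of $\frac14+\frac12\Z$. Shorten each interval $J$ of these two partitions by $\frac{|J|}{100}+\frac1{500}$ at both ends, and let $\mathcal{J}$ be the resulting family. A point of $J_W^-$ within distance $\frac25$ of $0$ or $k$ has distance at least $\frac3{1000}$ from the complement of $[\frac7{1000},\frac{493}{1000}]\in\mathcal{J}$ or of its mirror image. Any other point of $J_W^-$ has distance at least $\frac18$ from all endpoints of one of the two partitions. Hence, with a universal $c_0$,
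\begin{equation}\label{E:overlap}
\max_{J\in\mathcal{J}}p_J\geq c_0\quad\text{and}\quad p_{J_W^-}\leq\frac{k^2}8\leq\frac{m^2}2\qquad\text{on }J_W^-.
\end{equation}

Fix $J\in\mathcal{J}$. By Lemma \ref{L:walls} (ii) each column in the core of the corresponding channel contains a child $W'$ with $J\subset J_{W'}^-$. The core has at least $\ell/10$ columns. By Lemma \ref{L:walls} (i) the intervals $I_{W'}\subset I_W$ from every second column are disjoint. So $(I_W,J)$ has gain $1-(1-\kappa_0)^{\ell/20}$. This is at least $\frac12$ for large $C_0$, because $\kappa_0\ell=c_0L/m\geq c_0C_0$. By (\ref{E:overlap}) we have $\frac12\max_{J\in\mathcal{J}}p_J\geq\kappa_0p_{J_W^-}$ on $J_W^-$, so $(I_W,J_W^-)$ has gain $\kappa_0$.

\emph{Step 2.} Fix a good wall $W$ and let $W'$ be a descendant of generation $j$, of level $n$. In this step constants may depend on $L$ and $m$, but not on $j$. Write $I=I_{W'}$ and $J=J_{W'}$, and note that $|J|\leq(2/3)^j$ by Lemma \ref{L:walls} (ii). Let $S_0$ be the core of a channel of $W'$, with slope $a$, and let $t_0$ be a value of $h$ on a cross section in the middle of $S_0$.

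For $y\in Y$ in the interior of $J$ the curve $\pi(\cdot,y)$ separates the two adjacent holes, so it meets this cross section. By Lemma \ref{L:walls} (i) it does so at a time within $|a|/10$ of $t_0$. It can leave $S_0$ only through the ends, where $|h-t_0|\geq|a|$. Hence $\pi(t_0,y)\in S_0$. It follows that on $J$ the function $U(t_0,\cdot)$ differs from its chord by at most $|J|\osc_{S_0}u$.

Let $\lambda$ be the periodic lift to $\R$ of the sum of the Lebesgue measure and the image of $\nu_u$ under $\theta$. Then $|a|\leq\lambda(I)$ and $\cE_{S_0}(u)\leq\lambda(I)$. Proposition \ref{P:estimates} (i) and $|J|\leq C|a|\sigma_n$ give
\[|J|\osc_{S_0}u\leq C|J|\big(\cE_{S_0}(u)/\sigma_n\big)^{1/2}\leq C|J|^{1/2}\big(|a|\,\cE_{S_0}(u)\big)^{1/2}\leq\delta_j\lambda(I),\]
where $\delta_j=C(2/3)^{j/2}$. Let $\Lambda$ be a distribution function of $\lambda$ and set $U_j(t,y)=U(t,y)+\delta_j\Lambda(t)$. If $s<\min I$, $t>\max I$ and $q\leq U_j(s,\cdot)$, then on $J$ the chord of $q$ is at most
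\[U(t_0,\cdot)+\delta_j\lambda(I)+\delta_j\Lambda(s)\leq U_j(t,\cdot).\]
Thus all descendants of generation $j$ have gain one for $U_j$. By Step 1, $(I_W,J_W^-)$ has gain $\kappa_0$ for $U_j$. Letting $j\to\infty$ gives the same for $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:transition} (ii)]
Let $\Psi\in\cK\cap L^2(X,\nu)$ be the image under $\Pi$ of the function $(t,y)\mapsto y$. Thus $\Psi(t,y)$ is the midpoint of the interval $\{z:\pi(t,z)=\pi(t,y)\}$. The initial conditions that lose no energy up to time one form the closed subspace $\ker(1-T_1^\ast T_1)$. By (\ref{E:dissipation}) it suffices to show that $\Psi$ is not among them.

Suppose that $\|T_1\Psi\|=\|\Psi\|$. By Corollary \ref{C:rigid} we have $T_\tau\Psi(t,y)=\Psi(t-\tau,y)$ for $0\leq\tau\leq1$. In particular $T_1\Psi=\Psi$, and $f=\int_0^1T_\tau\Psi\,d\tau$ is invariant under the semigroup. It is a bounded nondecreasing function of $y$ alone. Let $u_\eps$ be as in Proposition \ref{P:monotone} for this $f$. Then $u_\eps\to Gf=f$ in $L^2(\Sigma)$. Testing (\ref{E:residual}) with $-k(t)\mathbf{1}_{(0,y)}$ for $k\geq0$ shows that
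\[U_\eps(t,y)=\int_0^t\|u_\eps(s,\cdot)-f\|_{L^1(0,1)}\,ds+\int_0^yu_\eps(t,z)\,dz\]
is nondecreasing in $t$. Along a sequence $\eps\to0$, for a.e.\ $t$ the functions $U_\eps(t,\cdot)$ converge uniformly to the convex function $U_0(y)=\int_0^yf(z)\,dz$.

Let $W$ be a good wall and $J=J_W^-$. We apply Proposition \ref{P:gain} to $U_\eps$ at two such times, with $q$ lowered by a small constant, and pass to the limit. This shows that every convex quadratic polynomial $q\leq U_0$ satisfies $q+\kappa_0q''p_J\leq U_0$. Hence no $q\leq U_0$ with $q''>0$ touches $U_0$ in the interior of $J$.

It follows that $f$ is constant in the interior of $J$. Otherwise there are interior points $y_1<y_2$ and a number $s$ with $f(y_1)<s<f(y_2)$. All minimizers of $U_0(y)-sy$ on $[0,1]$ then lie in $[y_1,y_2]$. For small $\delta>0$ the function $U_0(y)-sy-\delta y^2$ has its minimum in the interior of $J$, and this produces a touching polynomial.

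Since $f$ is the average of the nondecreasing functions $\Psi(t,\cdot)$, almost all of them are constant in the interior of $J$. This means that the curves $\pi(\cdot,y)$ coincide for all $y\in Y$ in the interior of $J$. But by Lemma \ref{L:walls} (ii) there is a hole $H$ with $y_H$ in the interior of $J$. It is above some of these curves and below others, a contradiction.
\end{proof}

\begin{remark}
The standard carpet has $d_s\approx1.8$ according to numerical estimates. In view of Corollary \ref{C:spectral} we expect its vanishing viscosity limit to be a flow. By the proof in Section \ref{S:thick} it would suffice to show that $s_n$ decays exponentially, but the constants in Proposition \ref{P:estimates} are too large for this.
\end{remark}

\appendix

\section{Estimates uniform in the carpet}\label{S:estimates}

We prove Proposition \ref{P:estimates}. All constants in this appendix are universal. We rescale so that the cells of the level in question are integer translates of $K$, and we divide energies and energy measures by the conductance of one cell. The normalized energy on a union $A$ of cells is denoted by $e_A$, so that $e_K(\xi)=e_K(\xi')=1$. Let $\mu_Q$ be the copy on $Q$ of $\nu_\xi+\nu_{\xi'}$, and let $\bar f_Q$ be the mean of $f$ with respect to $\mu_Q$.

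\begin{lemma}\label{L:poincare}
For cells $Q$ and $Q'$ with a common side and $f$ of finite energy we have
\[\int|f-\bar f_Q|^2\,d\mu_Q\leq Ce_Q(f)\quad\text{and}\quad|\bar f_Q-\bar f_{Q'}|^2\leq Ce_{Q\cup Q'}(f).\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{T:coordinates} to $K_{\mathrm{per}}$ and $\xi\bmod1$. It gives paths $\gamma_y:[0,1]\to K$ from a point of the left side to the opposite point of the right side, such that $(t,y)\mapsto\gamma_y(t)$ maps the Lebesgue measure to $\nu_\xi$. By locality, property (c) holds on $(0,1)$ also for functions that are not periodic. Hence
\begin{equation}\label{E:paths}
\int_0^1(\osc_{\gamma_y}f)^2\,dy\leq e_K(f)\quad\text{and}\quad e_K(f,\xi)=\int_0^1\big(f(\gamma_y(1))-f(\gamma_y(0))\big)\,dy.
\end{equation}
Exchanging the coordinates gives vertical paths for $\nu_{\xi'}$. Every horizontal path meets every vertical one, so
\[\iint|f(x)-f(x')|^2\,\nu_\xi(dx)\,\nu_{\xi'}(dx')\leq4e_K(f).\]
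This bounds both variances and the difference of the two means, and so it proves the first inequality. The second follows by continuing each path in $Q$ by its translate in $Q'$.
\end{proof}

Suppose that $A$ is a union of a bounded number of $r\times r$ arrays of cells, connected through common sides. Lemma \ref{L:poincare} and the discrete Poincar\'e inequality give
\begin{equation}\label{E:poincare}
\inf_{s\in\R}\sum_{Q\subset A}\int|f-s|^2\,d\mu_Q\leq Cr^2e_A(f).
\end{equation}
Let $\Xi'$ be the vertical analog of $\Xi$. The map $(\Xi,\Xi')$ sends each cell into its own unit square. For a $C^1$ function $\chi$ on the plane, the energy measure of $\chi(\Xi,\Xi')$ on $Q$ is at most $\|\nabla\chi\|_{\sup}^2\,\mu_Q$. All cutoff functions below are of this form.

\begin{proof}[Proof of Proposition \ref{P:estimates} (i)]
The carpet has $2m$ complete rows of $\ell$ cells of level one. By (\ref{E:paths}) each of them contributes at least $\rho/\ell$ to $e_K(\xi)=1$, so $\rho\leq L/2$. At least $\ell/3$ consecutive columns contain only $2m$ cells. Comparing $\xi$ with a function which is affine in $\Xi$ on these columns and constant on either side gives $1\leq6m\rho/\ell$. These are the usual cutting and shorting bounds, cf.\ \cite{BB99}.

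Let $M<\infty$ be the best constant in $\osc_Kf\leq Me_K(f)^{1/2}$. Any two cells of level one are joined by a chain of at most $C\ell$ such cells with common sides. Lemma \ref{L:poincare} gives $M\leq2M\rho^{-1/2}+C\ell^{1/2}$. If $\rho\geq16$, then $M\leq C\ell^{1/2}$.
\end{proof}

In the remaining proofs the unit cells are those of level $n+1$, and fluxes are normalized accordingly.

\begin{proof}[Proof of Proposition \ref{P:estimates} (ii)]
Let $v=h-a\Xi$. On each column $v$ is orthogonal to $\Xi$, so $e_S(v)\leq e_S(h)$. The functions $h$ and $\Xi$ are orthogonal on $S$ to all functions that vanish on its two ends; for $\Xi$ this follows from (\ref{E:paths}). Therefore
\begin{equation}\label{E:zeroflux}
e_S(v,\varphi)=0\quad\text{if $\varphi$ is constant on each end of $S$}.
\end{equation}
Let $A_j$ be the part of $S$ left after removing $j$ columns of blocks at each end. Let $\varphi=v$ on $A_{j+1}$. On each of the two columns of blocks in $A_j\setminus A_{j+1}$ let $\varphi=s+\chi(v-s)$, where $s$ is optimal in (\ref{E:poincare}) for that column and the cutoff $\chi$ falls from one to zero with slope at most $C/m$. Beyond these columns let $\varphi$ be constant. By (\ref{E:poincare}) and (\ref{E:zeroflux}),
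\[e_{A_{j+1}}(v)\leq C\big(e_{A_j}(v)-e_{A_{j+1}}(v)\big).\]
Thus $e_{A_{j+1}}(v)\leq\vartheta e_{A_j}(v)$ with a universal $\vartheta<1$, and iteration proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:estimates} (iii)]
Let $A_0$ be a junction that meets $Q$, and let $A\subset Q^\ast$ be its union with the at most four attached channels. Let $F$ be the largest modulus of their fluxes. Let $A_j$ consist of $A_0$ and the first $j$ columns of blocks of each of these channels. Let $g$ be zero on $A_0$ and equal to $a\Xi$ on each channel, with $a$ its slope and $\Xi$ normalized to vanish at the junction. On each block the energy of $g$ is at most $F^2$. The function $v=h-g$ satisfies $e_A(v)\leq e_A(h)$.

For $j\geq1$ let $\varphi=v$ on $A_j$, and interpolate as above to a constant in each channel across $A_{j+1}\setminus A_j$. Let $\varphi_0=\chi(v-s)$, where $s$ is optimal in (\ref{E:poincare}) for $A_1$ and $\chi$ is a cutoff of slope at most $C/m$, equal to one on $A_0$ and zero outside $A_1$. The function $\varphi-s-\varphi_0$ vanishes on $A_0$ and is constant on the far end of each channel. By (\ref{E:zeroflux}) and the harmonicity of $h$,
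\[e_A(v,\varphi)=e_A(v,\varphi_0)=-e_A(g,\varphi_0)\leq CFe_{A_1}(v)^{1/2}.\]
As before, this yields $e_{A_j}(v)\leq\vartheta e_{A_{j+1}}(v)+CF^2$ with a universal $\vartheta<1$. We can iterate up to $j=L/4-O(1)$, and every block $P$ of $Q$ lies in $A_j$ for some junction and some $j\leq L/8+O(1)$. Hence
\begin{equation}\label{E:block}
e_P(h)\leq CF^2+Ce^{-cL}e_{Q^\ast}(h).
\end{equation}
Summation over the blocks of $Q$ proves (iii).
\end{proof}

By the Cauchy-Schwarz inequality the square of the flux of a channel is at most $4m$ times the energy of $h$ on any of its columns. Averaging over the columns gives $F^2\leq CL^{-1}e_{Q^\ast}(h)$ in (\ref{E:block}). Therefore
\begin{equation}\label{E:block2}
e_P(h)\leq CL^{-1}e_{Q^\ast}(h)
\end{equation}
for each block $P$ of $Q$. For $L<L_0$ this bound is trivial.

For (iv) we need two local estimates. Let $B_r(z)$ be the open square of side $2r$ centered at $z\in\Z^2$, and let $e(f;B_r(z))$ be the energy on the cells present in it. A function on these cells is \emph{harmonic} if it is orthogonal to all functions of finite energy that vanish on the boundary of the square.

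\begin{lemma}\label{L:local}
Let $f$ be harmonic in $B_r(z)$, where $r\geq1$ is an integer.
\begin{enumerate}
\item[(i)] If the cells present fill three quadrants, then $e(f;B_s(z))\leq C(s/r)^{2\alpha}e(f;B_r(z))$ for $s=1,\dots,r$, with a universal $\alpha\in(0,\frac13)$.
\item[(ii)] If the cells present fill the intersection of $B_r(z)$ with the plane, a half plane or a quarter plane, then $e_{Q'}(f)\leq Cr^{-2}e(f;B_r(z))$ for each cell $Q'$ containing $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $z$. Testing with $\chi^2(f-\beta)$, where $\beta\in\R$ and $\chi$ is a cutoff between $B_s$ and $B_{2s}$, gives
\begin{equation}\label{E:caccioppoli}
e(f;B_s)\leq Cs^{-2}\sum_{Q\text{ in }B_{2s}\setminus B_s}\int|f-\beta|^2\,d\mu_Q,\quad2s\leq r.
\end{equation}
In case (i), (\ref{E:poincare}) now gives $e(f;B_s)\leq C(e(f;B_{2s})-e(f;B_s))$. Filling the hole and iterating proves (i).

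In case (ii) even reflection extends $f$ to a harmonic function on the full square and multiplies the energy by at most four. So we may assume that all cells are present, and also that $r\geq10$. Let $\nabla_if$ be the difference between the unit translate of $f$ in direction $i$ and $f$ itself. It is harmonic in $B_{r-1}$. By (\ref{E:caccioppoli}) with $\beta=0$ and Lemma \ref{L:poincare},
\[e(\nabla_if;B_s)\leq Cs^{-2}e(f;B_{2s+1}).\]
For $s=\lfloor r/10\rfloor$ a second application gives $e(\nabla_1\nabla_2f;B_s)\leq Cr^{-4}e(f;B_r)$. We view the restrictions of $f$ to the cells as a function on $\Z^2$ with values in the Hilbert space $\cC/\R$. The one-dimensional discrete Sobolev inequality, applied in each variable, gives
\[e_{Q'}(f)\leq C\Big(s^{-2}e(f;B_s)+\sum_ie(\nabla_if;B_s)+s^2e(\nabla_1\nabla_2f;B_s)\Big)\leq Cr^{-2}e(f;B_r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:estimates} (iv)]
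Call a vertex of a block \emph{reentrant} if exactly three of the four adjacent blocks are present. The cell $Q$ contains a bounded number of reentrant vertices. At every other vertex the blocks present form a rectangle.

Let $P$ be a block of $Q$ and let $E$ be the energy of $h$ on the blocks meeting $P$. By (\ref{E:block2}) we have $E\leq CL^{-1}e_{Q^{\ast\ast}}(h)$. Let $Q'$ be a cell of $P$ with lower left corner $z$, and let $d$ be the distance in the maximum norm from $z$ to the reentrant vertices. If $r=\lfloor d\wedge\frac m2\rfloor\geq1$, then Lemma \ref{L:local} (ii) applies in $B_r(z)$. For $d\geq m/2$ this gives $e_{Q'}(h)\leq Cm^{-2}E$, a bound which is trivial for $m=1$. For $d<m/2$ the nearest reentrant vertex $z'$ is a vertex of $P$, and both $Q'$ and $B_r(z)$ lie in the closure of $B_{2d+1}(z')$. Using also Lemma \ref{L:local} (i) in $B_m(z')$, we obtain
\[e_{Q'}(h)\leq C(d+1)^{2\alpha-2}m^{-2\alpha}E.\]
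At most $C(d+1)$ cells of $P$ have a given value of $d$, and $\sum_d(d+1)^{3\alpha-2}$ converges. Therefore
\[\sum_{Q'\subset P}e_{Q'}(h)^{3/2}\leq C\big(m^{-1}+m^{-3\alpha}\big)E^{3/2},\]
where the term $m^{-3\alpha}$ is needed only if $P$ has a reentrant vertex. Summation over the at most $8L$ blocks of $Q$ proves (iv).
\end{proof}

\end{document}
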